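# Strongly irreducible splittings and tunnel numbers of composite knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every genus at least three, we construct composite knot exteriors all of whose minimal genus Heegaard splittings are strongly irreducible. The tunnel number of the sum can be additive, which disproves a conjecture of Moriah, or can degenerate by any prescribed amount. We also show that the supremum of the degeneration ratio of tunnel number is exactly 1/2.

## 1. Introduction

Write $E(K)$ for the exterior of a knot $K\subset S^3$, $g(M)$ for Heegaard genus, and $t(K)=g(E(K))-1$ for tunnel number. The *degeneration* of a pair of nontrivial knots is
$$\delta=t(K_1)+t(K_2)-t(K_1\#K_2)\ge -1,$$
and its *degeneration ratio* is $\delta/(t(K_1)+t(K_2))$.

### Previous results

Moriah [M] found the first strongly irreducible minimal genus splittings of composite knot exteriors. They have genus three and $\delta=1$. Morimoto [Mo3] extended this to all genus three splittings of all sums with $t(K_1\#K_2)=2$ and $\delta=1$. I know of no earlier examples of higher genus or with $\delta\neq1$.

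Moriah also proved that $\delta=-1$ forces the existence of a weakly reducible minimal genus splitting. He conjectured the same for $\delta=0$ [M, Conjecture 1.1]. A stronger conjecture of Morimoto and Moriah was disproved by Kobayashi–Rieck [KR2] and, for prime summands, by Li–Qiu [LQ]. Their theorems do not decide Moriah's conjecture.

Scharlemann–Schultens [SS2] bounded the degeneration ratio by 3/5. Schirmer [S2] proved $t(K_1\#K_2)\ge\max t(K_i)$, so the ratio is at most 1/2. The largest known ratio was 2/5, due to Nogueira [N]. Schirmer [S1] conjectured that a certain family of knots approaches 3/7.

### New results

An *$(h,b)$-position* of a knot $J$, with $b\ge1$, is a genus $h$ Heegaard splitting of $S^3$ in which each handlebody meets $J$ in $b$ trivial arcs. Let $b_h(J)$ be the least such $b$. A connected surface with nonempty meridional boundary is *essential* if it is incompressible and not a boundary-parallel annulus.

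**Theorem 1.** *For all $b\ge2$ and $n\ge 2b-2$ there is a hyperbolic knot $K$ with $t(K)=n$ and the following property. Let $h\in\{0,1\}$, and let $J$ be any knot with $b_h(J)=b$ whose exterior has no essential meridional surface with $\chi\ge-2n-2$. Then $t(K\#J)=n+h$, and every minimal genus Heegaard splitting of $E(K\#J)$ is strongly irreducible.*

**Corollary 2.** *In each case below there are prime knots $K_1,K_2$ with degeneration $\delta$ and $t(K_1\#K_2)=t$ such that every minimal genus splitting of $E(K_1\#K_2)$ is strongly irreducible:*

- *(a) $\delta=0$ and $t$ is any sufficiently large integer;*
- *(b) $\delta\ge1$ and $t\ge2\delta$.*

*In particular, Moriah's conjecture is false.*

**Theorem 3.**

*(a) For every $m\ge1$ there is a hyperbolic knot $K$ such that every sum $L$ of $m$ two-bridge knots satisfies*
$$t(K)=m+1,\qquad t(L)=m,\qquad t(K\#L)=m+1.$$
*Hence the supremum of the degeneration ratio is $1/2$.*

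*(b) Every integer triple with $1\le t_2\le t_1\le t\le t_1+t_2+1$, except possibly those with $t_1=t_2=t$, equals $(t(K_1),t(K_2),t(K_1\#K_2))$ for some knots $K_1,K_2$.*

The case $t=t_1+t_2+1$ of (b) is in [KR2]. I do not settle the triples with $t_1=t_2=t$.

The main tool is Proposition 5: regluing a manifold along suitable surfaces of high distance cannot raise its Heegaard genus. We reglue until homology detects the genus.

## 2. Standard facts

Manifolds and surfaces are compact and orientable. Incompressible surfaces have no sphere or disc components. Put $e(S)=-\chi(S)/2$.

**(F1)** Cutting a compression body $V$ along discs with boundary in $\partial_+V$ gives compression bodies. A connected incompressible surface in $V$ that misses $\partial_+V$ is parallel into $\partial_-V$. See [CG, W].

**(F2)** (Untelescoping [ST].) Let $\Sigma$ be a minimal genus Heegaard surface of a nontrivial knot exterior $M$. There is a union $\Theta$ of disjoint closed incompressible surfaces, none boundary-parallel, with the following properties. Each piece $N$ of $M$ cut along $\Theta$ has a strongly irreducible Heegaard surface $S_N$ with both compression bodies nontrivial, and $\Sigma$ is the amalgamation of the $S_N$. If $\Theta=\emptyset$, then $\Sigma$ is strongly irreducible.

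The pieces form a tree. Choose a root $N_0$, and let $\Theta_N$ be the component of $\partial N$ facing it. Then
$$e(\Sigma)=e(S_{N_0})+\sum_{N\ne N_0}\big(e(S_N)-e(\Theta_N)\big),\tag{1}$$
and each term in the sum is at least one. Formula (1) holds for any amalgamation over a tree.

**(F3)** Let $A$ be an essential annulus in such a piece $N=V\cup_S W$. Then $S$ can be isotoped to meet $A$ only in curves essential in both surfaces. If the number of these curves is minimal, each of $V,W$ has an essential disc missing $A$ [Mo1, Lemmas 2.1 and 2.3].

**(F4)** Let $P$ be a connected, separating, properly embedded surface in an irreducible manifold. Suppose that $P$ compresses to both sides and that compressing discs on opposite sides always meet. Then maximally compressing $P$ to either side, and discarding spheres, gives a surface with no compressing disc ([CG]; [Sc, Lemma 5.5]).

## 3. Regluing along long necks

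In this section $F$ is a connected surface that is either closed of genus at least two, or of positive genus with two boundary components. A simple closed curve is *trivial* if it bounds a disc, and *essential* if it is neither trivial nor boundary-parallel. Distance in the curve graph satisfies $d(x,y)\le 2i(x,y)+1$ [MM, Lemma 2.1].

Let $F$ be properly embedded in $M$, with no component of $\partial F$ null-homotopic in $M$. A **neck** consists of $F$, a bicollar $F\times[0,1]$, and sets $\mathcal A_0,\mathcal A_1$ of isotopy classes of essential curves such that:

- **(N1)** Every essential curve bounding a compressing disc for $F$ lies in $\mathcal A_0\cup\mathcal A_1$.
- **(N2)** For $j=0,1$ there is $a_j\in\mathcal A_j$ such that $a_j\times\{j\}$ bounds a disc, or cobounds an annulus with a curve in $\partial M$. These two *anchors* are disjoint, and otherwise miss the bicollar.

The *length* of the neck is $d(\mathcal A_0,\mathcal A_1)$. Necks are *disjoint* if their bicollars and anchors are.

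A neck remains a neck when we glue another manifold to $M$ along an annulus that is incompressible on both sides and misses the neck. Indeed, compressing discs can be surgered off that annulus.

Call a surface $S\subset M$ *tame* if the projection $S\cap(F\times[0,1])\to[0,1]$ has finitely many critical points, each nondegenerate or of birth–death type, with at most two on any level. The next lemma is a distance estimate of the kind used in [BS, JMM].

**Lemma 4.** *Given $F$ and $k\ge0$, every sufficiently long neck has the following property. Let $S$ be a connected, tame, properly embedded surface with $\chi(S)\ge-k$. Suppose that $S$ misses $\partial F\times[0,1]$ and, for $j=0,1$, misses a curve isotopic to $a_j$ in $F\times\{j\}$. Then some regular level $F\times\{r\}$ meets $S$ in no curve essential in $F$.*

**Proof.** Suppose not. Choose regular values $r_0<\dots<r_p$, with at most one critical value between consecutive ones and with $r_0,r_p$ very close to $0,1$. Let $\Gamma_i\neq\emptyset$ be the set of isotopy classes of intersection curves at level $r_i$ that are essential in $F$.

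Consecutive levels differ by isotopy, trivial circles, and at most two disjoint band moves. Each band contributes at most four intersections. So curves of $\Gamma_i$ and $\Gamma_{i+1}$ are at distance at most 17.

Say that $i$ has *type $j$* if some curve of $\mathcal A_j$ can be made disjoint from all of $\Gamma_i$. Then $0$ has type 0 and $p$ has type 1. Choose $u\le v$ of types 0 and 1 such that no index strictly between them has a type.

*Claim. If $u<i<v$, an intersection curve at level $r_i$ that is trivial in $S$ is trivial in $F$.*

Otherwise choose a counterexample innermost in $S$. Its disc meets the level in otherwise trivial curves, so surgery turns it into a compressing disc for that level. Its boundary is not boundary-parallel in $F$. By (N1), $i$ has a type. This contradiction proves the claim.

Now let $c,c'$ be intersection curves at levels $r_i,r_{i'}$ with $u<i,i'<v$. Assume that both are essential in $F$ and that neither class lies in $\Gamma_{u+1}\cup\Gamma_{v-1}$. By the claim they are nontrivial in $S$. We show that if they cobound an annulus in $S$, then they are isotopic in $F$.

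Cut this annulus along the levels $r_{u+1}$ and $r_{v-1}$. The piece adjacent to $c$ lies in the bicollar. Its boundary consists of $c$, one further core curve $c''$ of the annulus, and curves that are trivial in $F$ by the claim. Thus $c$ and $c''$ are homotopic in the bicollar. By the choice of $c$, the curve $c''$ is on neither cutting level, so $c''=c'$.

Disjoint nontrivial curves in $S$ fall into at most $3k+1$ isotopy classes. Let $\xi$ be the number of curves in a pants decomposition of $F$. It follows that $\Gamma_{u+1}\cup\dots\cup\Gamma_{v-1}$ has at most $3k+1+2\xi$ elements. Choosing one curve from each of $\Gamma_u,\dots,\Gamma_v$ and deleting loops from the resulting sequence gives
$$d(\mathcal A_0,\mathcal A_1)\le 17(3k+2+2\xi)+2.$$
This fails for a sufficiently long neck. ∎

The next proof begins with Johnson's spanning argument for sweep-outs [J, JMM].

**Proposition 5.** *Suppose $g(M)\le g$, and $M$ contains disjoint necks that are sufficiently long in terms of $g$ and their topological types. Form $M^*$ by cutting along the necks and regluing by any orientation-preserving homeomorphisms that fix their boundaries pointwise. Then $g(M^*)\le g(M)$.*

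**Proof.** Let $\sigma:M\to[0,1]$ be a sweep-out by minimal genus Heegaard surfaces $\Lambda_s=\sigma^{-1}(s)$, $0<s<1$.

Take two parallel copies of each anchor curve. By an ambient isotopy, arrange that they have disjoint $\sigma$-images. For a disc anchor, shrink them towards points at different heights. For an annulus anchor, push both towards $\partial M$, one much closer than the other. Now every $\Lambda_s$ misses at least one copy of each anchor curve.

Consider one neck. Say that its level $F_r=F\times\{r\}$ is *above* $s$ if $F_r\cap\{\sigma\le s\}$ lies in the interior of a disjoint union of discs and a collar of $\partial F_r$. Define *below* symmetrically. Let $U_+$, respectively $U_-$, be the set of $s$ for which some level is above, respectively below, $s$. Both sets are open.

A generic level meets the two spines in its boundary and finitely many points. Hence $\epsilon\in U_+$ and $1-\epsilon\in U_-$ for small $\epsilon$. By Cerf theory, a small perturbation makes $\Lambda_s$ tame for all $s\in[\epsilon,1-\epsilon]$ and preserves the preceding conditions.

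For each such $s$, Lemma 4 gives a level that meets $\Lambda_s$ only in trivial or boundary-parallel curves. That level is above or below $s$. So $U_+$ and $U_-$ cover $[\epsilon,1-\epsilon]$, and therefore intersect. We obtain $s$, a level $F_r$ above $s$, and a different level $F_{r'}$ below $s$.

Let $c\subset F$ be any nontrivial curve. It is isotopic into $F_r\cap\{\sigma>s\}$ and into $F_{r'}\cap\{\sigma<s\}$. The trace of an isotopy between these representatives is an annulus between the two levels. Make it transverse to $\Lambda_s$. Since its ends lie on opposite sides of $\Lambda_s$, it has a core curve $c^*\subset\Lambda_s$. This curve is isotopic to a level copy of $c$, and the framings given by $F$, by the annulus and by $\Lambda_s$ agree.

Perform $\pm1$ surgery on $c^*$ with respect to this framing. This is the same as regluing along $\Lambda_s$ by a Dehn twist. So the new manifold has a sweep-out of the same genus, equal to $\sigma$ away from $c^*$.

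The surgery is also the same as regluing along $F$ by a Dehn twist about $c$, of either chosen sign. The region between $F_r$ and $F_{r'}$ is again a product, and its ends are still above and below $s$. We may therefore repeat the operation.

Dehn twists generate the mapping class group, so every regluing along $F$ arises in this way. The sweep-out is unchanged near the other necks, so we can treat them in turn. ∎

## 4. The knots

Fix $q\ge0$, $b\ge2$ and $m\ge1$, and put
$$G=q+b,\qquad n=G-1+m(b-1).$$

Let $\widehat C$ be a closed surface of genus $q$ with points $p_1,\dots,p_{2b}$. A *block* is $\widehat C\times[0,1]$ with the following 1-handles attached, for $1\le j\le b-1$:

- a *lower* handle joining $(p_{2j-1},0)$ to $(p_{2j},0)$;
- an *upper* handle joining $(p_{2j},1)$ to $(p_{2j+1},1)$.

The segments $p_j\times[0,1]$ and the cores of the handles form two arcs. One is the *straight arc* $p_{2b}\times[0,1]$. The other is the *zigzag arc* from $(p_1,1)$ to $(p_{2b-1},0)$. The top and bottom of a block are surfaces of genus $G-1$, each with two marked points.

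Take blocks $B_1,\dots,B_m$. Matching marked points, glue the top of $B_i$ to the bottom of $B_{i+1}$, and glue the top of $B_m$ to a genus $G-1$ handlebody $H_+$ containing one trivial arc. Attach one more 1-handle at the two marked points on the bottom of $B_1$. Its core closes the arcs into a knot $K$. Call the resulting manifold $U$. Finally, glue a genus $G$ handlebody $H_-$ to $\partial U$.

For $m=1$ this is a free decomposition, of the kind used in [Ko, N, S1]. Similar chains occur in the Hopf slinkies of Taylor–Tomova [TT].

Let $X$ be the exterior of $K$, and let $R=H_+\cap X$. Put $F_0=\partial H_-$, and for $i\ge1$ let $F_i$ be the part of the top of $B_i$ lying in $X$. Let $\alpha_i\subset F_i$ be the belt circle of an upper handle of $B_i$, and $\beta_i\subset F_i$ that of a lower handle of $B_{i+1}$. Let $\mathcal D_-$ and $\mathcal D_+$ be the sets of essential curves in $F_0$ and $F_m$ that bound discs in $H_-$ and $R$, respectively.

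**Lemma 6.** *The gluings can be chosen so that:*

*(a) $K$ is a knot in $S^3$, and $F_0,\dots,F_m$ are arbitrarily long disjoint necks in $X$. Their pairs of curve sets are $(\mathcal D_-,\{\beta_0\})$, then $(\{\alpha_i\},\{\beta_i\})$ for $0<i<m$, and $(\{\alpha_m\},\mathcal D_+)$.*

*(b) Some regluing along these necks turns $X$ into the exterior of a knot in $\#^{n+1}S^1\times S^2$.*

**Proof.** *The ambient manifold.* View a genus $G-1$ handlebody glued to the top of a block as $b-1$ two-handles followed by a genus $q$ handlebody. If the 2-handles cancel the upper 1-handles, the union is again a genus $G-1$ handlebody. Using such gluings from the top down makes $U$ a genus $G$ handlebody in which $\beta_0$ bounds a nonseparating disc.

If instead the 2-handles are attached along the belt circles of the upper handles, each block contributes $b-1$ summands $S^1\times S^2$. A suitable gluing of $H_-$ contributes $G$ more, giving $n+1$ in total. Any gluing of the closed surfaces can be isotoped to agree with a given one near the marked points. This proves (b), whatever gluings are chosen in (a).

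*The lengths.* Start with the cancelling gluings. Let $\mathcal P$ be the group of homeomorphisms of the twice-marked genus $G-1$ surface that fix the marked points and become isotopic to the identity when those points are forgotten. Changing gluings by elements of $\mathcal P$ preserves the stated properties of $U$.

Ichihara–Saito [IS] prove that $(h,b')$-positions of arbitrarily large distance exist with respect to any genus $h$ splitting, unless $(h,b')$ is $(0,1)$ or $(0,2)$. Here distance is measured between the disc sets of the two sides in the knot exterior. All $(G-1,1)$-positions with respect to one splitting arise from a fixed one by changing the gluing by elements of $\mathcal P$. Thus $d(\phi\mathcal D',\mathcal D_+)$ is unbounded for $\phi\in\mathcal P$, where $\mathcal D'$ is the opposite disc set.

By the triangle inequality, $d(\phi\alpha,\mathcal D_+)$ and $d(\phi\alpha,\beta)$ are unbounded for any fixed essential curves $\alpha,\beta$. So we can make the distances at $F_1,\dots,F_m$ arbitrarily large.

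Minsky–Moriah–Schleimer [MMS] prove that, for every $G\ge2$, knot exteriors in $S^3$ have genus $G$ splittings of arbitrarily large distance. In particular, there are genus $G$ splittings $S^3=H_-\cup H'$ in which a nonseparating disc of $H'$ is arbitrarily far from $\mathcal D_-$. Identify $U$ with $H'$ so that $\beta_0$ bounds this disc. Then $K\subset S^3$, and the distance at $F_0$ is large too.

*The neck conditions.* The punctured cocores of the handles, together with discs in $H_-$ and $R$, are disjoint anchors. Boundary curves of the $F_i$ are meridians, so they are not null-homotopic. It remains to check (N1).

Let $C_i$ be the part in $X$ of the surface $\widehat C\times\{\frac12\}\subset B_i$. These surfaces cut $X$ into handlebodies
$$Z_0\cong H_-,\qquad Z_i\cong F_i\times I\quad(0<i<m),\qquad Z_m\cong R.$$
The $C_i$ are incompressible in the product pieces. They are also incompressible in $Z_0$ and $Z_m$, because a compressing curve would lie in $\mathcal D_-$ or $\mathcal D_+$ and miss $\beta_0$ or $\alpha_m$. Thus each $Z_i$ is $\pi_1$-injective in $X$, and Dehn's lemma gives (N1). ∎

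From now on the necks are long enough for Lemma 4 with $k=2G$, and for Proposition 5 with $g=2n+2$.

**Lemma 7.** *If $J_i$ has an $(h_i,b)$-position for $i=1,\dots,m$, then*
$$t(K\#J_1\#\cdots\#J_m)\le n+\sum h_i.$$
*The $J_i$ may be trivial.*

**Proof.** Let $D_j\subset\widehat C$ be the disc about $p_j$ used to attach the handles. In $B_i$, the handles and the cylinders $D_j\times[0,1]$, $j<2b$, form a tube around the zigzag arc. Tie $J_i$ inside this tube.

The exterior of the knotted arc in the tube is $E(J_i)$. Its boundary is divided into meridional annuli in the cyclic pattern bottom, vertical, top, vertical, repeated $b$ times. The vertical annuli are the $2b-1$ annuli $\partial D_j\times[0,1]$ and the annulus along the knot. The bottom and top annuli lie in the bottom and top of $B_i$.

Position the bridge surface of $J_i$ so that its boundary consists of the cores of the vertical annuli. Each side of it is obtained from a collar of $b$ annuli by adding $h_i+b-1$ one-handles. Outside the tube, the exterior of the knot in $B_i$ is a product. So the whole exterior in $B_i$ is built from a collar of its bottom by adding $h_i+b-1$ one-handles and equally many 2-handles.

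Put $k=\sum(h_i+b-1)$, and reorder so that all 1-handles come first. This splits the knot exterior into two parts. One is a copy of $H_-$ with $k$ one-handles attached, hence a handlebody. The other is $R$ with $k$ one-handles attached, and $R$ is a collar of the annulus $R\cap\partial X$ with $G-1$ one-handles attached.

Add a collar of the boundary torus to the second part. It becomes that collar with $G-1+k$ one-handles, and its complement is still a handlebody. This gives a system of $G-1+k=n+\sum h_i$ tunnels. ∎

Let $X'$ be the exterior of the union of $K$ and a meridian circle. Equivalently, glue $T^2\times I$ to $X$ along a meridional annulus missing the necks. The $F_i$ are therefore necks in $X'$.

Write $X'=X_0\cup Q$, where $X_0\cong X$ and $Q$ is the product of a pair of pants with a circle. The boundary tori of $Q$ are $T_X=\partial X_0$, the torus $T_K$ around $K$, and the drilled torus $T$. For any knot $J$,
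$$E(K\#J)=X'\cup_T E(J),$$
where meridians of $J$ are glued to circle fibres of $Q$.

**Lemma 8.** *We have $t(K)=n$ and $g(X')\ge n+2$.*

**Proof.** Lemma 7 gives $t(K)\le n$. Reglue as in Lemma 6(b) and fill the knot back in. Then $X$ becomes $\#^{n+1}S^1\times S^2$, and $X'$ becomes the connected sum of this manifold with a solid torus. By homology these have genus at least $n+1$ and $n+2$. Dehn filling does not raise genus, so Proposition 5 gives both lower bounds. ∎

**Lemma 9.**

*(a) A closed connected incompressible surface in $X'$ of genus less than $G$ is parallel to $T_X$, $T_K$ or $T$.*

*(b) The knot $K$ is hyperbolic.*

*(c) Let $S\subset X'$ be incompressible, with no closed components and with $\partial S$ a union of fibres in $T$. If $e(S)<G-1$, then $S$ can be isotoped off $T_X$.*

**Proof.** First let $S$ be a connected surface as in (a) or (c). We isotope it into $Q$.

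Use the anchors to move $S$ off the anchor curves, and apply Lemma 4 to each neck. Then remove trivial intersection curves, using incompressibility and irreducibility. Now $S$ meets each $F_i$ only in boundary-parallel curves.

It follows that $S$ can be moved off a spine of each $Z_i$:

- It misses $F_0$ and cannot lie in a handlebody, so it misses $H_-$.
- For $0<i<m$, it misses a spine of $F_i$, which is a spine of $Z_i$.
- It can be isotoped off the $G-1$ discs that cut $R$ to a collar of the annulus $R\cap\partial X$. We can then push $S\cap R$ into a thin such collar.

So we may assume that $S$ lies in $Q\cup\bigcup_i(C_i\times I)$, where the products are attached to $Q$ along $\partial C_i\times I$. Minimize the intersection of $S$ with these annuli. By the classification of incompressible surfaces in products [W, §3], each component of $S\cap(C_i\times I)$ is a parallel copy of $C_i$. But $e(C_i)=G-1>e(S)$, and all pieces of $S$ have $e\ge0$. Hence $S\subset Q$.

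A closed incompressible surface in $Q$ is boundary-parallel, which proves (a). Since $G\ge2$, it follows that $X$ is atoroidal. Since $t(K)\ge2$, the knot is neither trivial nor a torus knot. Thurston's hyperbolization theorem gives (b).

In (c), each component of $S$ is isotopic into $Q$ and has fibres as its boundary, so it is an annulus. By (b), $X_0$ has no essential annulus. Minimizing $S\cap T_X$ therefore makes it empty. ∎

## 5. Proof of Theorem 1

Take $m=1$ and $q=n-2b+2$, so that $G-1=n-b+1$. By Lemmas 8 and 9, $K$ is hyperbolic and $t(K)=n$. The knot $J$ is nontrivial because $b_h(J)\ge2$.

Put $M=E(K\#J)$ and $t=t(K\#J)$. Lemma 7 gives
$$t\le n+h\le n+1.\tag{2}$$
Let $\Sigma$ be any minimal genus Heegaard surface of $M$, and apply (F2). Every $S_N$ and every component of $\Theta$ has $\chi\ge-2n-2$. So the hypothesis on $J$ applies to all meridional surfaces obtained from them below.

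Steps 2 and 3 adapt the analysis of meridionally small summands in [Mo1, KR1].

**Step 1. No torus isotopic to $T$ misses $\Theta\cup\bigcup S_N$.**

The torus $T$ is incompressible and not boundary-parallel in $M$. By (F1), such a torus would be parallel to a component of $\Theta$. Amalgamating separately on its two sides would give
$$t\ge (g(X')-1)+t(J)\ge n+2,$$
contrary to (2).

**Step 2. Locating $E(J)$.**

Write $M=X\cup_A E(J)$, where $A$ is the decomposing annulus, and minimize $\Theta\cap A$. The nonclosed components of $\Theta\cap E(J)$ are incompressible and meridional, so they are boundary-parallel annuli. By minimality, each is parallel to an annulus containing $\partial E(J)-A$.

Remove the nested solid tori that these annuli cut off. What remains is a copy $E$ of $E(J)$. Its boundary is the union of an annulus in $\Theta\cup\partial M$ and an annulus $A_0\subset A$, which is properly embedded in a piece $N=V\cup_S W$.

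The annulus $A_0$ is essential in $N$. It is not boundary-parallel on the side of $E$, because $J$ is nontrivial. If it were boundary-parallel on the other side, $T$ would be isotopic to a component of $\partial N$, contrary to Step 1.

Position $S$ as in (F3), and put $P=S\cap E$. By (F1), $S$ meets $A_0$. So $P$ is nonempty and every component has meridional boundary. We record the following observation.

> $(*)$ The surface $P$ is not contained in a union of solid tori cut off from $E$ by disjoint boundary-parallel meridional annuli lying in $N$.

Indeed, the complement of such solid tori is a copy of $E(J)$. Its boundary, pushed slightly inward, would contradict Step 1.

**Step 3. Isolating one component of $P$.**

If $P$ were incompressible, it would consist of boundary-parallel annuli, contradicting $(*)$. So it has a compressing disc, which we may take disjoint from $\Theta$. Let $P_0$ be the component containing the boundary of this disc.

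By (F3), there is an essential disc on the opposite side of $S$ that misses $A_0$. Strong irreducibility forces its boundary to lie in $P_0$ as well. It then follows that every compressing disc for $P$ in $E\cap N$ has boundary in $P_0$.

Compress $P_0$ maximally into $V\cap E$ and into $W\cap E$, keeping its boundary fixed and discarding spheres. Call the results $P_-$ and $P_+$, and let $Y\subset N$ be the connected region between them.

By (F4), $P_\pm$ are incompressible in $E\cap N$ cut along $P-P_0$. Also, $P-P_0$ has no compressing disc in the complement of $Y$. So the union of these surfaces, pushed slightly apart, is incompressible in $E\cap N$. Hence each of their components is incompressible in $E$, and each nonclosed component is a boundary-parallel annulus.

By $(*)$, no solid torus cut off by an annulus of $P_\pm$ contains $Y$. These solid tori therefore have disjoint interiors. Removing them leaves a copy $E^*$ of $E(J)$ that contains $Y$. The annuli of $P_-\cup P_+$ form a closed surface in the torus $\partial E^*$, and so form all of it. Thus $S\cap E^*=P_0$.

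From now on identify $\partial E^*$ with $T$, and the closure of $M-E^*$ with $X'$. Let $P_0$ have genus $h'$ and $2b'$ boundary components.

**Step 4. The surface $P_0$ is a bridge surface, and $e(P_0)\ge h+b-1$.**

Removing $Y$ from $V$ or $W$ amounts to cutting along discs and discarding balls. By (F1), the remaining components are compression bodies. These include all components of $V\cap X'$ and $W\cap X'$.

Replace $(E^*,P_0)$ by the exterior of the unknot together with a $b'$-bridge sphere. This turns $M$ into $X$. Each side of the modified surface $S$ is obtained from the compression bodies in $X'$ by adding 1-handles along their positive boundaries. So the modified surface is a Heegaard surface for the modified piece $N$, of genus $g(S)-h'$.

Suppose that $l$ pieces of the untelescoping lay inside $E^*$. They have been discarded. Formula (1), rooted at $N$, gives
$$n\le t-h'-l.\tag{3}$$
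If $l\ge1$, then $Y\neq E^*$, so $P_-$ or $P_+$ has a closed component. This forces $h'\ge1$, and then (3) contradicts (2). Hence $l=0$.

A closed component of $P_\pm$ would now bound a compression body in $E^*$ with empty negative boundary, contrary to its incompressibility. So $Y=E^*$. Each side of $P_0$ is therefore a collar of $b'$ meridional annuli with 1-handles attached. In other words, $P_0$ defines an $(h',b')$-position of $J$.

By (2) and (3), $h'\le h$. If $h'=h$, then $b'\ge b$. Otherwise $h'=0$ and $h=1$. In that case $b'\ge2$, and tubing along one bridge gives a $(1,b'-1)$-position, so $b'-1\ge b$. In both cases,
$$e(P_0)=h'+b'-1\ge h+b-1,\qquad\text{and so}\qquad t-e(P_0)\le G-1.\tag{4}$$

**Step 5. The splitting is strongly irreducible.**

Suppose $\Theta\ne\emptyset$. Choose a leaf $N_0\neq N$ of the tree of pieces, and use it as the root. Since $l=0$, this piece lies in $X'$. By symmetry, assume $\Theta_N\subset\partial_-V$.

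The positive boundaries of the compression bodies forming $V\cap X'$ have total $e$ equal to $e(S)-e(P_0)$. Each contains a meridian, so none is a sphere. One of these compression bodies has $\Theta_N$ in its negative boundary. Therefore
$$e(\Theta_N)\le e(S)-e(P_0).$$
By (1) and (4),
$$e(S_{N_0})\le t-e(P_0)\le G-1.$$

Both compression bodies of $N_0$ are nontrivial. So the unique component of $\Theta$ in $\partial N_0$ has genus less than $G$. It is not parallel to $T_K=\partial M$, and by Step 1 it is not parallel to $T$. By Lemma 9(a) it is parallel to $T_X$. Thus $N_0\cong X$, and
$$n=t(K)\le e(S_{N_0})\le G-1=n-b+1<n.$$
This is a contradiction. Hence $\Theta=\emptyset$, and $\Sigma=S$ is strongly irreducible.

**Step 6. The tunnel number.**

Since $P_0$ compresses to both sides, strong irreducibility implies that $\Sigma\cap X'$ is incompressible in $X'$. By (F1), $\Sigma$ cannot be isotoped off the essential torus $T_X$. Lemma 9(c) therefore gives $e(\Sigma\cap X')\ge G-1$. With (4),
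$$t=e(\Sigma\cap X')+e(P_0)\ge (G-1)+(h+b-1)=n+h.$$
Together with (2), this completes the proof. ∎

## 6. Proofs of Corollary 2 and Theorem 3

**Proof of Corollary 2.** (a) Baker–Kobayashi–Rieck [BKR, Theorem 1.3] construct hyperbolic knots of tunnel number one that have no essential meridional surfaces and have arbitrarily large $b_1$. Fix one such knot $J$ with $b=b_1(J)\ge2$. For any $t\ge2b-1$, apply Theorem 1 with $h=1$ and $n=t-1$. Then
$$t(K\#J)=n+1=t(K)+t(J),$$
and every minimal genus splitting is strongly irreducible.

(b) Put $b=\delta+1$, $n=t$ and $h=0$. If $b=2$, let $J$ be any two-bridge knot. It has tunnel number one and no essential meridional surface [HT].

If $b\ge3$, let $J$ have a $(0,b)$-position of sufficiently large distance [IS]. The genus and number of boundary components of any essential surface bound this distance from above [BS], so $J$ satisfies the surface hypothesis of Theorem 1. Distance greater than $2b$ implies $g(E(J))=b$ [Mos, Theorem 2.1]. Hence $t(J)=b-1$ and $b_0(J)=b$.

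In both cases $J$ is prime, and Theorem 1 gives $t(K\#J)=t(K)=t$. The degeneration is $t(J)=\delta$. ∎

**Proof of Theorem 3.** A sum of $k$ two-bridge knots has tunnel number $k$. Indeed, it has a $(k+1)$-bridge position, and any sum of $k$ nontrivial knots has tunnel number at least $k$ [SS1].

(a) Take $q=0$ and $b=2$ in Section 4, so that $n=m+1$. Then $K$ is hyperbolic and $t(K)=m+1$. Lemma 7 gives $t(K\#L)\le m+1$, and [SS1] gives equality. The degeneration ratio is $m/(2m+1)$, which tends to Schirmer's upper bound $1/2$.

(b) The case $t=t_1+t_2+1$ is in [KR2], and two trefoils realize $(1,1,2)$. In the remaining cases $t_1\ge2$. Put
$$m=t_1-1,\qquad h=t-t_1,\qquad k=t_2-h.$$
The hypotheses give $0\le h\le t_1$ and $0\le k\le m$.

Let $K_1=K$ be the knot from (a), and let $L$ be a sum of $k$ trefoils. Let $J$ have an $(h,1)$-position of sufficiently large distance [IS], or let $J$ be trivial if $h=0$. Put $K_2=J\#L$.

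Summing with a knot that has an $(h,1)$-position raises tunnel number by at most $h$ [Mo2]. With Lemma 7 this gives
$$t(K_2)\le k+h,\qquad t(K_1\#K_2)\le t_1+h.$$

If $h>0$, the bridge surface of $J$, with its two disc sets, is a long neck. Form the connected sums along annuli that miss all the necks.

Reglue the bridge surface so that its two sides are mirror images. This turns $J$ into the unknot in $\#^hS^1\times S^2$, and turns $E(K_2)$ into $E(L)\#(\#^hS^1\times S^2)$. By Haken's additivity theorem, this manifold has genus $k+1+h$. Proposition 5 gives $t(K_2)\ge k+h=t_2$.

In $E(K_1\#K_2)$, also reglue the necks of $K_1$ as in Lemma 6(b). The result is the exterior of a knot in $\#^{t_1+1+h}S^1\times S^2$, so its genus is at least $t_1+1+h$. Proposition 5 gives $t(K_1\#K_2)\ge t_1+h=t$. Both upper bounds are therefore equalities. ∎
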